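# Wild algebras are τ-wild: a short proof with a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Wen and Xia recently proved that if a finite-dimensional algebra has a wild bimodule of rank $r$, then it has infinitely many indecomposable modules $X\not\cong\tau X$ in some dimension $d\le r^2$. This gives the converse of Crawley-Boevey's homogeneity theorem. We give a short proof that uses one derivation and a minimal counterexample. It yields the sharp bound $d\le r$, under weaker hypotheses and over any infinite field. In a supplement we shorten their proof that tame algebras have representation dimension at most three.

## 1. Introduction

Let $A$ be a finite-dimensional algebra over a field $k$. Modules are finite-dimensional left modules, and $\tau=D\operatorname{Tr}$ is the Auslander–Reiten translate. "Almost all" means all but finitely many, with modules counted up to isomorphism. An indecomposable module $X$ is *homogeneous* if $X\cong\tau X$. The algebra $A$ is *$\tau$-tame* if, in each dimension, almost all indecomposable modules are homogeneous, and *$\tau$-wild* otherwise.

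### Known results

Here $k$ is algebraically closed.

* Drozd [Dr] proved that an algebra which is not tame is wild. That is, there is an $A$-$k\langle x,y\rangle$-bimodule $T$, free of finite rank $r\ge1$ on the right, such that $T\otimes-$ preserves indecomposability and reflects isomorphism classes.
* Crawley-Boevey [CB, Theorem D and Corollary E] proved that a tame algebra is $\tau$-tame, and that in each dimension almost all its indecomposables lie in homogeneous tubes. He conjectured both converses.
* Nagase [Na] proved special cases. Zhang and Xu [ZX] proposed a proof by matrix reductions, one step of which the authors of [CCWX] report being unable to verify.
* Chen, Chen, Wen and Xia [CCWX, Theorem 1.1] proved that a bimodule $T$ as above forces infinitely many nonhomogeneous indecomposables in some dimension $d\le r^2$. Theirs is the simplest previous proof of the conjecture that I know.

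### What is new

**Theorem A.** *Let $k$ be an infinite field, and let $S$ be $k\langle x,y\rangle$ or $k[x,y]$. Let $T$ be an $A$-$S$-bimodule, free of finite rank $r\ge1$ over $S$. Suppose that $T\otimes_S-$ sends the indecomposable $S$-modules of dimensions $2$ and $3$ to indecomposable modules. Then, for some $d$ with $1\le d\le r$, there are infinitely many pairwise nonisomorphic indecomposable $A$-modules $X$ of dimension $d$ with $X\not\cong\tau X$.*

This contains the first assertion of [CCWX, Theorem 1.1]. The bound $d\le r$ is best possible for every $r\ge 2$ (Remark 1). The rest of that theorem, and [CCWX, Theorem 1.2], follow as they do there.

**Corollary B.** *For $k$ algebraically closed, the following are equivalent.*

1. *$A$ is tame.*
2. *In each dimension, almost all indecomposable modules lie in homogeneous tubes.*
3. *$A$ is $\tau$-tame.*

*Proof.* The implication (1)⇒(2) is Crawley-Boevey's theorem, and (2)⇒(3) is clear. If (3) holds, then $A$ is not wild by Theorem A, so it is tame by Drozd's theorem. ∎

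The proof in [CCWX] builds a family with $r^2+1$ parameters and bounds the dimension of its space of tangent self-extensions from above and from below. The upper bound is an induction over a separably closed field. It uses changing coefficient rings, generic freeness, and lifts to a square-zero thickening.

I take from that paper the idea of applying Auslander–Reiten theory to tangent self-extensions, using that radical endomorphisms factor through smaller modules. The lifting of direct summands in Lemma 2 also has a counterpart there. The new observation is that nothing has to be counted: in a minimal counterexample, a single tangent extension would be almost split. One parameter and linear algebra over $k(t)$ then suffice. No result of [CCWX] is used.

### Facts used

Besides the Krull–Schmidt theorem, the proof of Theorem A uses two textbook facts. They hold for a finite-dimensional algebra $\Gamma$ over any field.

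**(AR1)** [ARS, §IV.1] The translate $\tau$ commutes with finite direct sums, and sends an indecomposable module to an indecomposable module or to zero. If $\Gamma^a\xrightarrow{p}\Gamma^b\to N\to0$ is exact, then the kernel of $D\Gamma\otimes_\Gamma p$ is the direct sum of $\tau N$ and an injective module.

(For a minimal projective presentation the kernel is $\tau N$. Any other projective presentation arises by adding summands $Q\to0$ and $Q\xrightarrow{1}Q$ with $Q$ projective.)

**(AR2)** [ARS, §V.2] Let $0\to\tau N\to E\xrightarrow{\pi}N\to0$ be a nonsplit exact sequence with $N$ indecomposable. If every noninvertible endomorphism of $N$ factors through $\pi$, then the sequence is almost split. In particular, every map $X\to N$ that is not a split epimorphism factors through $\pi$.

## 2. The derivative sequence

In Sections 2–4 the field $k$ is infinite. Put $K=k(t)$, and write $c'=dc/dt$ for $c\in K$. For $B=A$ or $B=S$, put $B_K=B\otimes_kK$. Dimensions of $B_K$-modules are taken over $K$.

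For a $B_K$-module $N$, let $\widetilde N$ be the $B$-module $N\oplus N$, with $K$ acting by
$$c\,(m,n)=(cm+c'n,\;cn).$$
By the Leibniz rule this is a $B_K$-module. There is an exact sequence of $B_K$-modules
$$\eta_N:\qquad 0\longrightarrow N\longrightarrow\widetilde N\xrightarrow{\ \pi_N\ }N\longrightarrow0,\qquad \pi_N(m,n)=n.$$
This is a form of Atiyah's extension [At]. Say that a homomorphism $f\colon X\to N$ of $B_K$-modules *lifts* if it factors through $\pi_N$. We need two properties.

**(D1)** Sums of maps that lift also lift. If $f\colon X\to N$ lifts, then so does $uf$ for every $u\colon N\to M$. Indeed, $u\oplus u\colon\widetilde N\to\widetilde M$ is a homomorphism, and $u\pi_N=\pi_M(u\oplus u)$.

**(D2)** If $N=N_0\otimes_kK$ for a $B$-module $N_0$, then $\eta_N$ splits. A section is $n\otimes c\mapsto(n\otimes c',\,n\otimes c)$.

The next lemma is the key step.

**Lemma 1.** *Let $X\to M$ be a map of $A_K$-modules that does not lift, where $X$ is indecomposable and $\dim M<\dim X$. Then there is an indecomposable $A_K$-module $N$ such that $\dim N\le\dim M$, the sequence $\eta_N$ does not split, and $N\not\cong\tau N$.*

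*Proof.* Consider all maps from an indecomposable module to a module of smaller dimension that do not lift. Choose one, $f\colon Y\to N$, with $\dim N$ minimal. Then $\dim N\le\dim M$, and $\eta_N$ does not split.

The module $N$ is indecomposable. Otherwise each component of $f$ would lift by minimality, and $f$ would lift by (D1).

Let $h$ be a noninvertible endomorphism of $N$. Then $\dim h(N)<\dim N$, so $N\to h(N)$ lifts by minimality. Hence $h$ lifts by (D1).

If $N\cong\tau N$, then (AR2) now shows that $\eta_N$ is almost split. But $f$ is not a split epimorphism, since $Y$ is indecomposable and larger than $N$. So $f$ would lift, a contradiction. ∎

## 3. Specialization

After a choice of $K$-bases, a $B_K$-module $M$ or a homomorphism $f$ is given by finitely many matrices over $K$. For almost all $\lambda\in k$ we may put $t=\lambda$, obtaining a $B$-module $M_\lambda$ or a homomorphism $f_\lambda$.

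A matrix over $K$ has the same rank as almost all of its specializations. Hence a given exact sequence, isomorphism, or nontrivial idempotent specializes to one of the same kind for almost all $\lambda$.

**Lemma 2.** *Let $M$ and $N$ be $A_K$-modules. If $M_\lambda$ is isomorphic to a direct summand of $N_\lambda$ for infinitely many $\lambda$, then $M$ is isomorphic to a direct summand of $N$.*

*Proof.* The space $\operatorname{Hom}_{A_K}(M,N)$ is defined by a finite system of linear equations, whose specialization defines $\operatorname{Hom}_A(M_\lambda,N_\lambda)$. For almost all $\lambda$, a basis of the first space therefore specializes to a basis of the second. The same holds with $M$ and $N$ exchanged.

So for some $\lambda$ there are maps $f\colon M\to N$ and $g\colon N\to M$, without poles at $\lambda$, such that $g_\lambda f_\lambda=1$. Then $\det(gf)\ne0$, so $f$ is a split monomorphism. ∎

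**Lemma 3.** *Let $N$ be an indecomposable $A_K$-module such that $\eta_N$ does not split and $N\not\cong\tau N$. Then infinitely many pairwise nonisomorphic nonhomogeneous indecomposable $A$-modules occur as direct summands of the modules $N_\lambda$.*

*Proof.* Suppose that only $X_1,\dots,X_m$ occur. By (D2), no $X_i\otimes_kK$ is isomorphic to $N$, so none is a direct summand of $N$. By Lemma 2, each $X_i$ occurs in $N_\lambda$ for only finitely many $\lambda$. Hence $N_\lambda\cong\tau(N_\lambda)$ for almost all $\lambda$.

Choose a free presentation $A_K^a\xrightarrow{p}A_K^b\to N\to0$, and let $Z$ be the kernel of $D(A_K)\otimes_{A_K}p$. Note that $D(A_K)=DA\otimes_kK$. For almost all $\lambda$, the map $p_\lambda$ is a free presentation of $N_\lambda$, and $Z_\lambda$ is the kernel of $DA\otimes_Ap_\lambda$. By (AR1), $N_\lambda\cong\tau(N_\lambda)$ is then a direct summand of $Z_\lambda$.

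By Lemma 2, $N$ is a direct summand of $Z$. By (AR1), $Z\cong\tau N\oplus I$, with $I$ injective and $\tau N$ indecomposable or zero. Since $\eta_N$ does not split, $N$ is not injective. Thus $N\cong\tau N$, a contradiction. ∎

## 4. Proof of Theorem A

Put $z=t-x$, and consider the $S_K$-modules
$$U=K[x,y]/(z,y),\qquad W=K[x,y]/(z,y^2),\qquad V=K[x,y]/(z,y)^2,$$
of dimensions $1$, $2$ and $3$. On $\widetilde U$ the element $y$ acts as zero, and
$$z\,(m,n)=(tm+n,\,tn)-(tm,\,tn)=(n,0).$$
So $\widetilde U\cong K[x,y]/(z^2,y)$, with $\pi_U$ the canonical surjection. The ideals $(z^2,y)$ and $(z,y^2)$ have sum $(z,y)$ and intersection $(z,y)^2$. Hence $V$ is the pullback of $\pi_U$ and the canonical surjection $W\to U$.

The functor $F=T\otimes_S-$ sends $S_K$-modules to $A_K$-modules, with $K$ acting on the second factor. It is exact and multiplies dimensions by $r$. The identification $F(U\oplus U)=FU\oplus FU$ gives $F\widetilde U=\widetilde{FU}$ and $F\pi_U=\pi_{FU}$. We obtain a pullback square
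$$\begin{array}{ccc}
FV&\longrightarrow&FW\\
\downarrow&&\downarrow{\scriptstyle f}\\
\widetilde{FU}&\xrightarrow{\ \pi_{FU}\ }&FU.
\end{array}$$

In an $S$-basis of $T$, each $a\in A$ acts by a matrix over $S$. Its matrix on $FV$ is obtained by substituting the matrices of $x$ and $y$ on $V$. Thus $(FV)_\lambda=F(V_\lambda)$, and likewise $(FW)_\lambda=F(W_\lambda)$. In the bases $1,z,y$ and $1,y$ we have
$$V_\lambda=k[x,y]/(\lambda-x,\,y)^2,\qquad W_\lambda=k[x,y]/(\lambda-x,\,y^2).$$
These modules are indecomposable, so $(FV)_\lambda$ and $(FW)_\lambda$ are indecomposable by hypothesis. Since nontrivial idempotents specialize, $FV$ and $FW$ are indecomposable.

If $f$ lifted, then $FV\to FW$ would be a split epimorphism between indecomposables of dimensions $3r$ and $2r$. So $f$ does not lift. Its source is indecomposable of dimension $2r$, and its target has dimension $r$.

Lemmas 1 and 3 now give infinitely many nonhomogeneous indecomposable $A$-modules of dimension at most $r$. Infinitely many of them have the same dimension. ∎

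**Remark 1 (sharpness).** Let $r\ge2$. Take $A$ Morita equivalent to the path algebra of the quiver with two vertices and three parallel arrows, with simple modules of dimensions $1$ and $r-1$. Send a $k\langle x,y\rangle$-module $M$ to the representation with $M$ at both vertices and maps $1,x,y$. This functor is fully faithful, and is given by a bimodule that is free of rank $r$. Every indecomposable $A$-module of dimension less than $r$ is simple. So the bound $d\le r$ cannot be lowered.

**Remark 2.** For $k$ algebraically closed, the proof gives a further characterization: *$A$ is tame if and only if $\eta_N$ is split or almost split for every indecomposable $A_K$-module $N$.*

Indeed, let $A$ be tame. By Lemmas 1 and 3, every map from an indecomposable $A_K$-module to a smaller module lifts. Hence every noninvertible endomorphism of $N$ lifts. If $\eta_N$ does not split, then $N\cong\tau N$ by Lemma 3, and (AR2) applies. Conversely, if $A$ is wild, some component of the map $f$ above does not lift. Its target is an indecomposable summand $N$ of $FU$ for which $\eta_N$ is neither split nor almost split.

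## 5. Supplement: representation dimension

Nothing above depends on this section. Here $k$ is algebraically closed, $A$ is tame, $J$ is the radical of $A$, and $\otimes$ means $\otimes_k$.

**Theorem C** ([CCWX, Theorem 1.3]). *The representation dimension of $A$ is at most three.*

We follow the strategy of [CCWX, §§4–5], with two shortcuts. Lemma 4 is proved without comparing Ext groups, and Theorem A lets us check indecomposability only. In Lemma 5, a direct induction replaces Ringel's theory of minimal infinite submodule-closed subcategories.

**Lemma 4.** *Let $s\ge1$, let $Y$ be indecomposable with $J^sY=0$, and let $P$ be indecomposable projective. The space $H$ of restrictions to $J^sP$ of homomorphisms $JP\to Y$ has dimension at most $4$.*

*Proof.* Write $\operatorname{End}Y=k\oplus\mathfrak r$, with $\mathfrak r$ the radical. Suppose $\dim H\ge5$. Using a composition series of the $\operatorname{End}Y$-module $H$, choose $f_1,\dots,f_5\colon JP\to Y$ whose restrictions $g_1,\dots,g_5$ are linearly independent and satisfy $\mathfrak r g_j\subseteq\langle g_1,\dots,g_{j-1}\rangle$.

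For a $k[x,y]$-module $V$, put $W=V\oplus V$. Let $W_1,\dots,W_5\subseteq W$ be the images of the injections
$$v\longmapsto (v,0),\quad(0,v),\quad(v,v),\quad(v,xv),\quad(v,yv).$$
Push out the inclusion $\bigoplus_j JP\otimes W_j\subseteq\bigoplus_j P\otimes W_j$ along the map to $Y\otimes W$ with components $p\otimes w\mapsto f_j(p)\otimes w$. This gives an exact sequence
$$0\longrightarrow Y\otimes W\longrightarrow E\longrightarrow\textstyle\bigoplus_j(P/JP)\otimes W_j\longrightarrow0.$$
The same construction with $k[x,y]$ in place of $V$ gives a bimodule $T$, free of finite positive rank, with $E\cong T\otimes_{k[x,y]}V$. We show that $E$ is indecomposable whenever $V$ is. By Theorem A, this contradicts the $\tau$-tameness of $A$.

For $w=(w_j)\in\bigoplus_jW_j$, let $u_w\colon P\to E$ be induced by $p\mapsto(p\otimes w_j)_j$. As $\operatorname{Hom}(P,P/JP)=k$, every map $P\to E$ is the sum of some $u_w$ and a map into $Y\otimes W$. Its restriction to $J^sP$ is then $\sum_jg_j\otimes w_j$, which vanishes only if $w=0$. This has two consequences.

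* The restrictions to $J^sP$ of all maps $P\to E$ form the space $\bigoplus_jg_j\otimes W_j$.
* $Y\otimes W$ is the largest submodule of $E$ killed by $J^s$. Indeed, a submodule not contained in it receives a map from $P$ with $w\neq0$. So $Y\otimes W$ contains the socle of $E$ and is stable under $\operatorname{End}E$.

Let $e\in\operatorname{End}E$ be idempotent. Its restriction to $Y\otimes W$ has the form $1\otimes\beta+\nu$, with $\beta\in\operatorname{End}_kW$ idempotent and $\nu\in\mathfrak r\otimes\operatorname{End}_kW$. Composition with this restriction preserves $\bigoplus_jg_j\otimes W_j$. For $w\in W_j$, it sends $g_j\otimes w$ to $g_j\otimes\beta w$ modulo $\langle g_1,\dots,g_{j-1}\rangle\otimes W$. Hence $\beta W_j\subseteq W_j$ for all $j$.

These five inclusions say that $\beta=\beta_0\oplus\beta_0$ with $\beta_0\in\operatorname{End}_{k[x,y]}V$. As $V$ is indecomposable, we may replace $e$ by $1-e$ if necessary and assume $\beta=0$. Then the restriction of $e$ to $Y\otimes W$ is nilpotent, hence zero. So $eE$ meets the socle trivially, and $e=0$. ∎

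Write $\operatorname{Fac}M$, $\operatorname{Sub}M$ and $\operatorname{add}M$ for the quotients, submodules and direct summands of finite direct sums of copies of $M$.

**Lemma 5.** *$\operatorname{Fac}J$ contains only finitely many indecomposable modules.*

*Proof.* Let $\mathcal C_s$ consist of the modules in $\operatorname{Fac}J$ killed by $J^s$. It is closed under quotients and finite direct sums, and $\mathcal C_0=0$. Since $J$ is nilpotent, it suffices to prove finiteness for $\mathcal C_s$, assuming that $\mathcal C_{s-1}$ has only the indecomposables $N_1,\dots,N_m$.

*Step 1: the dimensions are bounded.* Let $Y\in\mathcal C_s\setminus\mathcal C_{s-1}$ be indecomposable. Write $A=\bigoplus_iP_i$ with each $P_i$ indecomposable. Then $Y$ is a sum of images of maps $JP_i\to Y$. The semisimple module $L=J^{s-1}Y$ is the sum of the images of their restrictions to $J^sP_i$. So $\dim L\le4\dim J^s$ by Lemma 4.

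Write $Y/L\cong\bigoplus_jN_j^{a_j}$. The class of $0\to L\to Y\to Y/L\to0$ has $a_j$ components in $\operatorname{Ext}^1(N_j,L)$. If they were linearly dependent, an automorphism of $N_j^{a_j}$ would make one of them zero, and $N_j$ would split off $Y$. Thus $a_j\le\dim\operatorname{Ext}^1(N_j,L)$. Hence the indecomposables of $\mathcal C_s$ have dimension at most some integer $b$.

*Step 2: finiteness.* This is the standard argument for the first Brauer–Thrall theorem, applied in a subcategory. Let $M^\circ$ denote the largest submodule of $M$ lying in $\mathcal C_s$. Every map from an object of $\mathcal C_s$ to $M$ has image in $M^\circ$. For each indecomposable $Z$, fix a right almost split map $E_Z\to Z$ [ARS, §V.1].

Let $\mathcal X_0$ be the set of isomorphism classes of indecomposable summands of $(DA)^\circ$. Let $\mathcal X_{i+1}$ be the set of those of the modules $E_Z^\circ$ with $Z\in\mathcal X_i$. All these sets are finite.

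Put $n=2^b-1$, and suppose an indecomposable $Y\in\mathcal C_s$ lies in none of $\mathcal X_0,\dots,\mathcal X_{n-1}$. There is a nonzero map $Y\to Z_0$ with $Z_0\in\mathcal X_0$. Factoring repeatedly through the right almost split maps gives a nonzero composite
$$Y\to Z_n\to\dots\to Z_0,\qquad Z_i\in\mathcal X_i,$$
in which no map $Z_{i+1}\to Z_i$ is invertible. This contradicts the Harada–Sai lemma [ARS, §VI.1]: a composite of $2^b-1$ nonisomorphisms between indecomposables of length at most $b$ is zero. ∎

*Proof of Theorem C.* This last step is the argument of [CCWX, §5.2], repeated for completeness. The opposite algebra is also tame. By Lemma 5 and duality, there are modules $G_1,G_2$ with
$$\operatorname{add}G_1=\operatorname{Fac}J,\qquad \operatorname{add}G_2=\operatorname{Sub}D(J_A).$$
Put $G=A\oplus DA\oplus G_1\oplus G_2$, a generator-cogenerator. We use Auslander's criterion [EHIS, Lemma 2.1]. It gives $\operatorname{gl.dim}\operatorname{End}G\le3$ provided that, for each indecomposable $X$, there is an epimorphism $h\colon G'\to X$ with $G'$ and $\ker h$ in $\operatorname{add}G$, through which every map $G\to X$ factors. We may assume that $X$ is not injective.

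Let $L$ be the largest submodule of $X$ in $\operatorname{Fac}J$, and let $q\colon X\to X/L$ be the projection. Since $JX\subseteq L$, the module $X/L$ is semisimple. Let $u\colon G_2^{\,l}\to X$ have a basis of $\operatorname{Hom}(G_2,X)$ as its components. Choose $p\colon P\to X$ such that $qp$ is a projective cover of a complement of $\operatorname{im}(qu)$ in $X/L$. Then
$$h=(\mathrm{incl},u,p)\colon L\oplus G_2^{\,l}\oplus P\longrightarrow X$$
is surjective. Its kernel is isomorphic to $\ker(qu)\oplus JP$, which lies in $\operatorname{add}G$.

Maps from $A$, $G_1$ and $G_2$ to $X$ factor through $h$ by construction. A map $DA\to X$ kills the socle, since otherwise an indecomposable injective module would embed in $X$ and split off. It therefore factors through $DA/\operatorname{soc}DA\cong D(J_A)\in\operatorname{add}G_2$, and hence through $h$. ∎

## References

[At] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957), 181–207.

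[ARS] M. Auslander, I. Reiten and S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[CCWX] L. Chen, Z. Chen, Y. Wen and W. Xia, *Auslander–Reiten translation and the representation dimension of tame algebras*, arXiv:2611.41684 (2026).

[CB] W. W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. (3) 56 (1988), 451–483.

[Dr] Yu. A. Drozd, *Tame and wild matrix problems*, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 242–258.

[EHIS] K. Erdmann, T. Holm, O. Iyama and J. Schröer, *Radical embeddings and representation dimension*, Adv. Math. 185 (2004), 159–177.

[Na] H. Nagase, *τ-wild algebras*, in: Representations of Algebras (Beijing, 2000), Beijing Normal University Press, 2002.

[ZX] Y. Zhang and Y. Xu, *Homogeneity implies tameness*, arXiv:1403.5930, and *Algebras with homogeneous module category are tame*, arXiv:1407.7576 (2014).
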